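\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathrm G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\W}{\wedge}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\title[The Hitchin volume on the seven-torus]{A sharp bound for the Hitchin volume of closed G$_2$-structures with torus symmetry on the seven-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

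\begin{document}

\begin{abstract}
We study whether a flat G$_2$-structure on $T^7$ is a global maximum of the Hitchin volume in its cohomology class. We prove that it is so among closed G$_2$-structures invariant under a four-dimensional subtorus. We prove the same among those invariant under a three-dimensional subtorus that can be joined to a constant one through invariant closed G$_2$-structures. In both cases, we also show that the cohomology class of the structure is always represented by a flat G$_2$-structure. The proof rests on a sharp inequality for closed $3$-forms on hypersymplectic four-tori, which we obtain from fibrations by pseudoholomorphic tori.
\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a $7$-manifold $M$ is a definite $3$-form $\f$. It determines a metric $g_\f$ and a volume form $\vol_\f$, and it is called {\em closed} if $d\f=0$. When $M$ is compact, the {\em Hitchin volume}
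\[
\Vol(\f)=\int_M\vol_\f
\]
is a functional on the closed $\G_2$-structures in a given de Rham class. Hitchin \cite{Hit} showed that its critical points are the torsion-free structures, and that its Hessian at such a point is negative definite transversely to the diffeomorphism orbit. Bryant's Laplacian flow \cite{Bry} is an upward gradient flow for this functional.

The global behavior of the volume is much less understood, see \cite{Bry,DonB}. It can be unbounded in a fixed class, as shown by Mayther \cite{May} on two compact manifolds. On the torus $T^7$, every class contains a unique constant form, and we denote by $\bar\f$ the one cohomologous to $\f$. Two basic questions arise for a closed $\G_2$-structure $\f$ on $T^7$.
\begin{enumerate}[(A)]
\item Is $\bar\f$ definite? Equivalently, does the class $[\f]$ contain a torsion-free $\G_2$-structure?
\item If so, is $\Vol(\f)\le\Vol(\bar\f)$?
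\end{enumerate}
To our knowledge, both questions are open. The set of definite forms is not convex, so they cannot be answered by averaging.

\smallskip

Positive answers are known for two special families with symmetry. The first comes from dimension four. A triple $\om=(\om_1,\om_2,\om_3)$ of closed $2$-forms on a $4$-manifold $X$ is {\em hypersymplectic} if the matrix $(\om_i\W\om_j)$ is definite at every point \cite{Don}. Up to the sign of the $\om_i$, the form $\theta^{123}+\sum\theta^i\W\om_i$ is then a closed $\G_2$-structure on $T^3\times X$, and its volume is bounded in terms of cohomology by the arithmetic-geometric mean inequality, see Fine and Yao \cite{FY}. The second family consists of the semi-flat structures attached to spacelike immersions of a $3$-manifold in $\R^{3,3}$, for which the volume is controlled by that of the immersion \cite{Bar,DonA,LL}.

Neither family exhausts the invariant structures. Let $T^3\subset T^7$ be a subtorus acting by translations, and let $X=T^7/T^3$. If an invariant closed $\G_2$-structure $\f$ does not vanish on the orbits, then it has the form
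\begin{equation}\label{eq:normal}
\f=\vartheta^{123}+\sum_{i=1}^3\vartheta^i\W\om_i+\gamma ,
\end{equation}
where the $\vartheta^i$ are closed $1$-forms, $\om$ is a hypersymplectic triple on $X$, and $\gamma$ is a closed $3$-form on $X$. The first family is the case $\gamma=0$, where the orbits are associative. In general, $\f$ is definite when the norm of $\gamma$ in the metric induced by $\om$ is less than $2$. Since $\gamma$ and $\om$ are otherwise unrelated, it is not clear that this condition passes to their cohomology classes.

We call a hypersymplectic triple on a four-torus $X$ {\em standard} if it can be joined, through hypersymplectic triples, to a triple that is constant for some identification $X\cong\R^4/\Z^4$. The cohomology classes may vary along the path. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\f$ be a closed $\G_2$-structure on $T^7$ that is invariant under a subtorus $T^3$. Assume that either $\f$ vanishes on the orbits, or the triple $\om$ in \eqref{eq:normal} is standard. Then $\bar\f$ is definite and
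\[
\Vol(\f)\le\Vol(\bar\f),
\]
with equality if and only if $\f$ is torsion-free.
\end{theorem}

\begin{corollary}\label{cor:main}
The conclusions of Theorem \ref{thm:main} hold for a closed $\G_2$-structure $\f$ on $T^7$ in each of the following cases:
\begin{enumerate}[$(1)$]
\item $\f$ is invariant under a four-dimensional subtorus;
\item $\f$ can be joined to a constant $\G_2$-structure by a path of closed $\G_2$-structures, all invariant under the same three-dimensional subtorus.
\end{enumerate}
\end{corollary}

Thus (A) and (B) have a positive answer for all $T^4$-invariant structures, and on every component of the space of $T^3$-invariant structures that contains a constant one. No smallness of the torsion is required. Donaldson's conjecture \cite{Don,FY} asserts that every hypersymplectic triple on a compact $4$-manifold deforms to a hyperk\"ahler one. We do not use this statement, but on $T^4$ it makes the assumption of Theorem \ref{thm:main} automatic. We do not settle (A) and (B) for structures with fewer than three commuting symmetries.

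\smallskip

In Section \ref{sec:alg}, we compute the volume form of \eqref{eq:normal} and bound it pointwise in terms of a $2$-plane on which $\om_2$ and $\om_3$ vanish. In Section \ref{sec:fib}, we show that a standard triple admits a fibration by tori tangent to such planes, in every rational direction. The method is the continuity argument of Gromov \cite{Gro}. The fact that the obstruction to deforming the tori disappears when the class is kept of type $(1,1)$ is familiar from curve counting on abelian surfaces \cite{BL}. In Section \ref{sec:ineq}, we use the periods of these fibrations to choose coordinates on their bases, and we integrate the pointwise bound. This gives a sharp four-dimensional inequality (Theorem \ref{thm:four}). Finally, in Section \ref{sec:proof}, we prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Definite forms and triples of two-forms}\label{sec:alg}

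Given a $3$-form $\f$ on a real $7$-dimensional vector space, we let
\[
B_\f(v,w)=\tfrac16\,\iota_v\f\W\iota_w\f\W\f .
\]
The form $\f$ is {\em definite} if this bilinear form, with values in the $7$-forms, is definite. In this case $B_\f=g_\f\otimes\vol_\f$ and $\vol_\f=(\det B_\f)^{1/9}$, see \cite{Bry,Hit}.

Let $U$ be a real $4$-dimensional vector space. A triple $\om$ of $2$-forms on $U$ is {\em definite} if the matrix
\[
Q_{ij}=\tfrac12\,\om_i\W\om_j
\]
is definite. We then orient $U$ so that $Q$ is positive. For a coframe $(e^4,\dots,e^7)$, we put
\[
\sigma_1=e^{45}+e^{67},\qquad \sigma_2=e^{46}-e^{57},\qquad \sigma_3=-e^{47}-e^{56}.
\]
Every definite triple can be written as $\om=P\sigma$ for some oriented coframe and some $P\in\GL(3,\R)$ with $\det P=\pm1$. The sign of $\det P$ and the metric $\sum (e^a)^2$ do not depend on the choices. We call $\om$ {\em positive} if $\det P=1$. We denote the norm of this metric by $|\cdot|_\om$ and its volume form by $\mu_\om$. Both are unchanged when $\SL(3,\R)$ acts on $\om$.

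Below, a product of $4$-forms without wedge signs is computed by regarding them as numbers, relative to a fixed positive $4$-form.

\begin{lemma}\label{lem:vol}
Let $\vartheta^1,\vartheta^2,\vartheta^3$ be a coframe of $\R^3$, let $\om$ be a triple of $2$-forms on $U$, and let $\gamma\in\Lambda^3U^*$. The $3$-form \eqref{eq:normal} on $\R^3\oplus U$ is definite if and only if $\om$ is positive and $|\gamma|_\om<2$. In this case
\[
\vol_\f=\left(1-\tfrac14|\gamma|_\om^2\right)^{1/3}\vartheta^{123}\W\mu_\om .
\]
\end{lemma}

\begin{proof}
The restriction of $B_\f$ to $\R^3$ is $\vartheta^{123}\W Q_{ij}$, so we may assume that $\om$ is definite. Write $\om=P\sigma$ with $\det P=\varepsilon=\pm1$, and let $e^j=\sum_iP_{ij}\vartheta^i$. Then
\[
\f=\varepsilon\, e^{123}+\sum_j e^j\W\sigma_j+\gamma .
\]
Rotating $U$ and $\R^3$ simultaneously, we may assume that $\gamma=t\,e^{567}$, where $t=|\gamma|_\om$. Relative to $e^{1234567}$, the form $B_\f$ equals $\varepsilon\,\mathrm{Id}$ on $\R^3$ and $\mathrm{Id}$ on $U$. Hence definiteness requires $\varepsilon=1$. In this case
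\[
B_\f(e_i,v)=\tfrac12\,e^{123}\W\sigma_i\W\iota_v\gamma,\qquad i=1,2,3,\quad v\in U,
\]
so the only mixed entries are $B_\f(e_1,e_5)=B_\f(e_2,e_6)=-B_\f(e_3,e_7)=t/2$. Therefore $B_\f$ is definite exactly when $t<2$, and its determinant is $(1-t^2/4)^3$.
\end{proof}

Let $\om$ be a positive triple. By the Gram--Schmidt process, we can turn it into $\sigma$, for a suitable coframe, by a substitution
\begin{equation}\label{eq:GS}
\om_1\mapsto k\,\om_1+x\,\om_2+y\,\om_3,\qquad (\om_2,\om_3)\mapsto R\,(\om_2,\om_3),\qquad k>0,\quad \det R=k^{-1}.
\end{equation}
Let $J$ be the complex structure with $Je_4=e_5$ and $Je_6=e_7$. Its complex lines are exactly the $2$-planes on which $\om_2$ and $\om_3$ vanish, and $\om_1$ is positive on them. These properties determine $J$, which depends smoothly on $\om$.

Fix a complex line $L\subset U$, oriented by $\om_1$. For $v\in U/L$, the covectors $\iota_v\om_2|_L$ and $\iota_v\om_3|_L$ are well defined, and we set
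\[
q(v)=(\iota_v\om_3\W\iota_v\om_2)|_L\in\Lambda^2L^* .
\]
Let $(\tau,\tau')$ be a basis of $(U/L)^*\subset U^*$, with dual basis $(v,v')$. We consider the $4$-forms
\begin{equation}\label{eq:abb}
\alpha=\tau\W\tau'\W\om_1,\qquad \beta=\tau\W\tau'\W q(v'),\qquad \beta'=\tau\W\tau'\W q(v),
\end{equation}
and we say that the basis is {\em oriented} if $\alpha>0$.

\begin{lemma}\label{lem:point}
The quadratic form $q$ is positive definite. For an oriented basis $(\tau,\tau')$, we have
\begin{equation}\label{eq:two}
\alpha\beta=|\tau|_\om^2\,\mu_\om^2,\qquad \mu_\om^3\le Q_{11}\,\beta\beta'.
\end{equation}
The inequality is an equality if $Q_{12}=Q_{13}=0$ and $v,v'$ are $q$-orthogonal. Moreover, for every $3$-form $\gamma$,
\begin{equation}\label{eq:CS}
(\tau\W\gamma)^2\le|\gamma|_\om^2\,\alpha\beta .
\end{equation}
If $|\gamma|_\om<2$, then
\begin{equation}\label{eq:point}
\left(1-\tfrac14|\gamma|_\om^2\right)\mu_\om^3\le Q_{11}\,\beta'\left(\beta-\frac{(\tau\W\gamma)^2}{4\alpha}\right).
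\end{equation}
\end{lemma}

\begin{proof}
Let $\om_1^\perp$ be the component of $\om_1$ orthogonal to $\om_2,\om_3$ for the wedge product, and put $Q_{11}^\perp=\frac12\om_1^\perp\W\om_1^\perp\le Q_{11}$. The substitution \eqref{eq:GS} multiplies $\alpha$ by $k$, $q$ by $k^{-1}$ and $Q_{11}^\perp$ by $k^2$. Thus it preserves $\alpha\beta$ and $Q_{11}^\perp\beta\beta'$, and we may assume that $\om=\sigma$.

The group $\SU(2)$ fixes $\sigma$ and is transitive on unit covectors. Hence we may also assume that $\tau=p\,e^4$ with $p>0$. Then $L=\langle e_6,e_7\rangle$, $\tau'=p'e^5+p''e^4$ with $p'>0$, and
\[
q(xe_4+ye_5)=(-xe^7-ye^6)\W(xe^6-ye^7)=(x^2+y^2)\,e^{67}.
\]
We have $v'=e_5/p'$ and $v=e_4/p-p''e_5/(pp')$. Relative to $\mu_\om=Q_{11}^\perp=e^{4567}$, this gives
\[
\alpha=pp',\qquad \beta=\frac p{p'},\qquad \beta'=\frac{p'}p\left(1+\frac{p''^2}{p'^2}\right).
\]
Now \eqref{eq:two} and its equality case follow. The Cauchy--Schwarz inequality gives \eqref{eq:CS}, and \eqref{eq:point} is obtained by combining \eqref{eq:two} with \eqref{eq:CS}.
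\end{proof}

\section{Pseudoholomorphic fibrations of hypersymplectic four-tori}\label{sec:fib}

In this section and in the next one, $X$ is a four-torus and $V=H_1(X;\R)$. We identify $H^k(X;\R)$ with $\Lambda^kV^*$, and we denote by $\bar\eta$ the class of a closed form $\eta$. Elements of $\Lambda^4V^*$ are identified with their integrals over $X$.

A positive hypersymplectic triple defines an almost complex structure $J$ on $X$, which is tamed by $\om_1$. A surface is $J$-holomorphic if and only if $\om_2$ and $\om_3$ vanish on it. Since $\om_2$ is a nowhere vanishing $J$-anti-invariant form, we have $c_1(X,J)=0$. We shall use the following results.

\begin{enumerate}[(F1)]
\item {\em Compactness} \cite{Gro,Ye}. Suppose that $J_n\to J$ smoothly on a compact manifold. A sequence of closed $J_n$-holomorphic curves of fixed genus and bounded area subconverges to a stable $J$-holomorphic map of the same arithmetic genus and homology class. If the limit has smooth domain, the convergence is smooth after reparametrization.
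\item {\em Intersections} \cite{McD}. In an almost complex $4$-manifold, two distinct simple closed connected holomorphic curves with zero intersection number are disjoint. A simple curve with domain $C$ and class $A$ is embedded if $A\cdot A-c_1(A)+\chi(C)=0$.
\item {\em Critical points} \cite{HW}. On a connected surface, a non-constant solution of a linear homogeneous second order elliptic equation, with smooth coefficients and no zeroth order term, has isolated critical points. Its gradient has negative index at each of them.
\end{enumerate}

Let $\bar L\subset V$ be an oriented rational $2$-plane. We denote by $A\in\Lambda^2V$ the wedge product of an oriented basis of the lattice $\bar L\cap H_1(X;\Z)$. This is a primitive integral class with $A\cdot A=0$. For every hypersymplectic triple,
\begin{equation}\label{eq:nonzero}
\left(\bar\om_1(A),\bar\om_2(A),\bar\om_3(A)\right)\neq0 .
\end{equation}
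Indeed, the $\bar\om_i$ span a maximal positive subspace of $H^2(X;\R)\cong\R^{3,3}$, and its orthogonal complement contains no non-zero null vector.

\begin{proposition}\label{prop:fib}
Let $\om$ be a positive standard hypersymplectic triple on $X$ such that $\bar\om_1(A)>0$ and $\bar\om_2(A)=\bar\om_3(A)=0$. Then there is a fiber bundle $\pi:X\to\Sigma$ over a two-torus whose fibers are $J$-holomorphic tori in the class $A$. It induces isomorphisms $H_1(\pi^{-1}(y);\R)\cong\bar L$ and $H_1(\Sigma;\R)\cong V/\bar L$.
\end{proposition}

\begin{proof}
Let $\om^s$, $s\in[0,1]$, be a smooth path of hypersymplectic triples, where $\om^1=\om$ and $\om^0$ is constant for some identification $X\cong\R^4/\Z^4$. All these triples are positive. By \eqref{eq:nonzero}, we can act by a path in $\SL(3,\R)$ ending at the identity, and assume that
\[
\bar\om_1^s(A)>0,\qquad \bar\om_2^s(A)=\bar\om_3^s(A)=0\qquad\text{for all }s.
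\]
Let $J_s$ be the corresponding almost complex structures. We denote by $\mathcal M$ the space of pairs $(s,C)$, where $C$ is an embedded $J_s$-holomorphic torus in the class $A$. The linear subtori parallel to $\bar L$ give points of $\mathcal M$ with $s=0$.

\smallskip
\noindent{\em Local structure of $\mathcal M$.}
Fix $(s,C)\in\mathcal M$ and identify a neighborhood of $C$ with a neighborhood of the zero section of its normal bundle $N$. For a small section $w$ of class $\mathcal C^{2,1/2}$, let $F(s',w)$ be the pull-back to $C$ of the pair $(\om_2^{s'},\om_3^{s'})$ by $w$. The map $F$ takes values in the space $\mathcal Y$ of pairs of $2$-forms of class $\mathcal C^{1,1/2}$ with zero integral. Its derivative with respect to $w$ at $(s,0)$ is
\[
w\longmapsto\left(d(\iota_w\om^s_2|_C),\,d(\iota_w\om^s_3|_C)\right).
\]
Since the form $q$ of Lemma \ref{lem:point} is definite, $w\mapsto\lambda=\iota_w\om_2^s|_C$ is an isomorphism $N\to T^*C$. We can write $\iota_w\om_3^s|_C=K\lambda$, where $K$ is an endomorphism of $T^*C$ for which $\lambda\W K\lambda$ is a definite quadratic form. The derivative becomes
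\[
D\lambda=(d\lambda,\,d(K\lambda)).
\]

The scalar operator $u\mapsto d(K\,du)$ is elliptic and has index zero. By the maximum principle its kernel consists of the constants. Therefore its image is the space of all $2$-forms with zero integral. Given $(f_2,f_3)\in\mathcal Y$, we can first solve $d\lambda_0=f_2$ and then $d(K\,du)=f_3-d(K\lambda_0)$. Hence $D$ is onto $\mathcal Y$. The same argument shows that each class in $H^1(C;\R)$ contains exactly one element of $\ker D$, so that $\dim\ker D=2$.

A non-zero $\lambda\in\ker D$ is locally of the form $du$ with $d(K\,du)=0$. By (F3) its zeros are isolated and have negative index. Since $\chi(C)=0$, there are no zeros. Thus evaluation at any point $x\in C$ is an isomorphism $\ker D\to N_x$.

By the implicit function theorem and elliptic regularity, $\mathcal M$ is a $3$-manifold and $s:\mathcal M\to[0,1]$ is a submersion. Moreover, the $J_s$-holomorphic tori near $C$ foliate a neighborhood of $C$.

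\smallskip
\noindent{\em Compactness of $\mathcal M$.}
The curves in $\mathcal M$ have uniformly bounded area, because $\om_1^s$ is closed and tames $J_s$. By (F1), every sequence subconverges to a stable map of arithmetic genus one in the class $A$. As $\pi_2(X)=0$, this map is constant on every rational component. As $A\ne0$, there is a component of genus one. The remaining components would form trees of constant spheres, which stability excludes. The limit is then a holomorphic map from a smooth torus. It is simple because $A$ is primitive, and it is embedded by (F2). Hence $\mathcal M$ is compact.

\smallskip
\noindent{\em The fibration.}
The image of $s:\mathcal M\to[0,1]$ is open, closed and non-empty. Thus the fiber $\Sigma$ over $s=1$ is a non-empty closed surface. The curves parametrized by $\Sigma$ are pairwise disjoint by (F2), and their union is open and closed in $X$. They are therefore the fibers of a bundle $\pi:X\to\Sigma$.

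The image in $\pi_1(X)=\Z^4$ of a basis of the fundamental group of a fiber has wedge product $\pm A$. Hence it generates $\bar L\cap\Z^4$. The homotopy sequence gives $\pi_1(\Sigma)\cong\Z^4/(\bar L\cap\Z^4)\cong\Z^2$, and the remaining claims follow.
\end{proof}

\section{A sharp inequality on the four-torus}\label{sec:ineq}

Let $\om$ be a positive standard hypersymplectic triple on $X$. The triple $\bar\om$ of $2$-forms on $V$ is definite, since its matrix is $\bar Q=\int_XQ$. It is also positive, because this is true for a constant triple and the sign cannot change along a path. We can thus apply Section \ref{sec:alg} both to $\om$ and to $\bar\om$.

\begin{theorem}\label{thm:four}
Let $\om$ be a positive standard hypersymplectic triple on a four-torus $X$, and let $\gamma$ be a closed $3$-form. Then
\begin{equation}\label{eq:comass}
|\bar\gamma|_{\bar\om}\le\max_X|\gamma|_\om .
\end{equation}
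If $|\gamma|_\om<2$ everywhere, then
\begin{equation}\label{eq:four}
\int_X\left(1-\tfrac14|\gamma|_\om^2\right)^{1/3}\mu_\om\le\left(1-\tfrac14|\bar\gamma|_{\bar\om}^2\right)^{1/3}\mu_{\bar\om}.
\end{equation}
\end{theorem}

Both inequalities are equalities for constant forms. In the proof we integrate \eqref{eq:CS} and \eqref{eq:point}. When $\tau$ and $\tau'$ are closed, the integrals of $Q_{11}$, $\alpha$ and $\tau\W\gamma$ are cohomological. Those of $\beta$ and $\beta'$ are not, but they can be bounded for a suitable choice of $\tau$ and $\tau'$. This choice uses the standard fact that orthogonal projection onto a maximal positive subspace does not decrease the length of spacelike vectors.

Assume the hypotheses of Proposition \ref{prop:fib}, and let $E=V/\bar L$. The forms $\bar\om_2,\bar\om_3$ vanish on $\bar L$. By Lemma \ref{lem:point}, applied to $\bar\om$ and $\bar L$, the formula
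\[
\|e\|^2=(\iota_e\bar\om_3\W\iota_e\bar\om_2)(A)
\]
defines a Euclidean norm on $E$. Let $(\bar\tau,\bar\tau')$ be an oriented orthonormal basis of $E^*\subset V^*$. We denote by $\bar\alpha,\bar\beta,\bar\beta'$ the elements of $\Lambda^4V^*$ obtained from $\bar\om,\bar\tau,\bar\tau'$ by \eqref{eq:abb}.

\begin{lemma}\label{lem:periods}
There are closed $1$-forms $\tau,\tau'$ on $X$, representing $\bar\tau,\bar\tau'$, which form an oriented basis of the annihilator of $\ker d\pi$ at every point and satisfy
\[
\int_X\alpha=\bar\alpha,\qquad \int_X\beta\le\bar\beta,\qquad \int_X\beta'\le\bar\beta'.
\]
\end{lemma}

\begin{proof}
Let $\mathbb W=\bar L^*\oplus\bar L^*$, endowed with the quadratic form
\[
\mathbf q(\xi_2,\xi_3)=(\xi_3\W\xi_2)(A)
\]
of signature $(2,2)$. The map
\[
\bar P:E\to\mathbb W,\qquad \bar P(e)=(\iota_e\bar\om_2|_{\bar L},\,\iota_e\bar\om_3|_{\bar L}),
\]
is an isometry onto a positive $2$-plane. The orthogonal complement of this plane is negative definite.

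A vector $w\in T_y\Sigma$ determines a normal field along $C_y=\pi^{-1}(y)$. Since $\om_2,\om_3$ are closed and vanish on all fibers, the $1$-forms $\iota_w\om_j|_{C_y}$ are closed for $j=2,3$. Using $H^1(C_y;\R)=\bar L^*$, we obtain a $\mathbb W$-valued $1$-form on $\Sigma$,
\[
P(w)=\left([\iota_w\om_2|_{C_y}],\,[\iota_w\om_3|_{C_y}]\right).
\]
By Lemma \ref{lem:point}, it satisfies
\begin{equation}\label{eq:spacelike}
\mathbf q(P(w))=\int_{C_y}q(w)>0\qquad\text{for }w\neq0 .
\end{equation}

We claim that $P$ is closed, and that its class in $H^1(\Sigma;\mathbb W)=\mathrm{Hom}(E,\mathbb W)$ is $\bar P$. The components of $P$ are the $1$-forms
\[
w\longmapsto\int_{C_y}\iota_w\om_j\W\xi,\qquad j=2,3,
\]
where $\xi$ ranges over closed $1$-forms on $X$. As $\om_j$ vanishes on the fibers, these are the fiber integrals $\pi_*(\om_j\W\xi)$, and so they are closed. The class of a fiber integral is determined by the numbers $\int_X\pi^*\zeta\W\om_j\W\xi$, for closed $\zeta\in\Omega^1(\Sigma)$. These numbers are cohomological. Hence the class is the same as for the constant form $\bar\om_j$ and the linear fibration parallel to $\bar L$, which proves the claim.

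Let $\mathrm{pr}$ be the orthogonal projection of $\mathbb W$ onto $\bar P(E)$, and put $\Theta=\bar P^{-1}\circ\mathrm{pr}\circ P$. This is a closed $E$-valued $1$-form on $\Sigma$ whose class is the identity of $E$. By \eqref{eq:spacelike},
\begin{equation}\label{eq:Theta}
\|\Theta(w)\|^2\ge\int_{C_y}q(w)>0\qquad\text{for }w\ne0 .
\end{equation}
In particular, $\Theta$ is an isomorphism at every point. Define
\[
\tau=\pi^*(\bar\tau\circ\Theta),\qquad \tau'=\pi^*(\bar\tau'\circ\Theta).
\]
These forms are closed and pointwise independent, and they represent $\bar\tau$ and $\bar\tau'$. The $4$-form $\alpha$ vanishes nowhere and has integral $\bar\alpha>0$, so it is positive.

The frame $(v,v')$ of $\Sigma$ dual to $(\tau,\tau')$ is mapped by $\Theta$ to an orthonormal basis of $E$. By \eqref{eq:Theta}, we get
\[
\int_X\beta=\int_\Sigma\Big(\int_{C_y}q(v')\Big)\,\tau\W\tau'\le\int_\Sigma\tau\W\tau'=\bar\beta .
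\]
The last equality holds because $\bar\beta$ is the product of $\bar\tau\W\bar\tau'$ with a $2$-form taking the value $1$ on $A$. The estimate for $\beta'$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $\bar\tau\in V^*$ be a non-zero rational covector, and choose an oriented rational $2$-plane $\bar L\subset\ker\bar\tau$. The statement is invariant under the action of $\SL(3,\R)$ on $\om$. By \eqref{eq:nonzero}, we may assume that $\bar\om_1(A)>0$ and $\bar\om_2(A)=\bar\om_3(A)=0$. Adding to $\om_1$ a constant combination of $\om_2$ and $\om_3$, we may also assume that $\bar Q_{12}=\bar Q_{13}=0$.

Rescale $\bar\tau$ and complete it to an oriented orthonormal basis $(\bar\tau,\bar\tau')$ of $E^*$. The equality case of Lemma \ref{lem:point} gives
\begin{equation}\label{eq:flat}
\bar\alpha\bar\beta=|\bar\tau|_{\bar\om}^2\,\mu_{\bar\om}^2,\qquad \bar Q_{11}\,\bar\beta\bar\beta'=\mu_{\bar\om}^3 .
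\end{equation}
Let $\tau,\tau'$ be the forms provided by Lemma \ref{lem:periods}, and let $m=\max_X|\gamma|_\om$. From \eqref{eq:CS} and the Cauchy--Schwarz inequality, we obtain
\[
|\bar\tau\W\bar\gamma|=\Big|\int_X\tau\W\gamma\Big|\le m\int_X\sqrt{\alpha\beta}\le m\sqrt{\bar\alpha\bar\beta}=m\,|\bar\tau|_{\bar\om}\,\mu_{\bar\om}.
\]
Rational directions are dense in $V^*$, and
\begin{equation}\label{eq:sup}
|\bar\gamma|_{\bar\om}=\sup_{\bar\tau\neq0}\frac{|\bar\tau\W\bar\gamma|}{|\bar\tau|_{\bar\om}\,\mu_{\bar\om}} .
\end{equation}
This proves \eqref{eq:comass}.

Assume now that $m<2$. The three factors on the right-hand side of \eqref{eq:point} are positive. By the Cauchy--Schwarz inequality,
\[
\int_X\frac{(\tau\W\gamma)^2}{\alpha}\ge\frac{(\bar\tau\W\bar\gamma)^2}{\bar\alpha}.
\]
H\"older's inequality, Lemma \ref{lem:periods} and \eqref{eq:flat} then give
\[
\begin{split}
\left(\int_X\left(1-\tfrac14|\gamma|_\om^2\right)^{1/3}\mu_\om\right)^3
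&\le\int_XQ_{11}\;\int_X\beta'\;\int_X\left(\beta-\frac{(\tau\W\gamma)^2}{4\alpha}\right)\\
&\le\bar Q_{11}\,\bar\beta'\left(\bar\beta-\frac{(\bar\tau\W\bar\gamma)^2}{4\bar\alpha}\right)\\
&=\mu_{\bar\om}^3\left(1-\frac{(\bar\tau\W\bar\gamma)^2}{4\,|\bar\tau|_{\bar\om}^2\,\mu_{\bar\om}^2}\right).
\end{split}
\]
Taking the infimum over rational directions and using \eqref{eq:sup}, we obtain \eqref{eq:four}.
\end{proof}

\section{Invariant closed $\G_2$-structures on the seven-torus}\label{sec:proof}

Let $T^3\subset T^7$ be a subtorus and let $X=T^7/T^3$. We choose a basis $(\partial_1,\partial_2,\partial_3)$ of the Lie algebra of $T^3$, and constant $1$-forms $\theta^i$ on $T^7$ with $\theta^i(\partial_j)=\delta^i_j$. Throughout this section, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ whenever the three indices occur together. An invariant $3$-form can be written uniquely as
\begin{equation}\label{eq:general}
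\f=c\,\theta^{123}+\sum_i a_i\W\theta^{jk}+\sum_i\theta^i\W\eta_i+\zeta,
\end{equation}
where $c,a_i,\eta_i,\zeta$ are forms on $X$. It is closed if and only if all of them are closed. In particular, $c$ is then constant, and $c=0$ means that $\f$ vanishes on the orbits.

Let $\rho_i=a_j\W a_k$. If $c\neq0$, we put
\begin{equation}\label{eq:triple}
\vartheta^i=\theta^i+c^{-1}a_i,\qquad \om_i=\eta_i-c^{-1}\rho_i .
\end{equation}
Then $\f=c\,\vartheta^{123}+\sum\vartheta^i\W\om_i+\gamma$ for a closed $3$-form $\gamma$ on $X$. Changing the basis $(\partial_i)$ so that $c=1$, we obtain \eqref{eq:normal}. Such a change acts on $\om$ by a constant matrix, so it does not affect whether $\om$ is standard.

For $c\ne0$, we have $B_\f(\partial_i,\partial_j)=\frac c2\,\theta^{123}\W\om_i\W\om_j$. Since $\rho_i\W\rho_j=0$, this can be written as
\begin{equation}\label{eq:S}
B_\f(\partial_i,\partial_j)=\theta^{123}\W\left(S_{ij}+\tfrac c2\,\eta_i\W\eta_j\right),\qquad S_{ij}=-\tfrac12\left(\eta_i\W\rho_j+\eta_j\W\rho_i\right).
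\end{equation}
By continuity, \eqref{eq:S} also holds for $c=0$.

We say that an invariant $\G_2$-structure has {\em nearly isotropic orbits} if the matrix $\theta^{123}\W S$ is everywhere definite, with the same sign as $B_\f$. This is an open condition, and it holds whenever $c=0$. The next proof straightens a circle fibration and then averages, in the spirit of the treatment of circle-invariant triples in \cite{FHY}.

\begin{lemma}\label{lem:iso}
If an invariant closed $\G_2$-structure has nearly isotropic orbits and $c\neq0$, then its triple is standard.
\end{lemma}

\begin{proof}
For $c'\neq0$ between $0$ and $c$, the matrix $S+\frac{c'}2(\eta_i\W\eta_j)$ is a convex combination of two definite matrices of the same sign. Hence $\eta-\rho/c'$ is hypersymplectic, and we may replace $c$ by an arbitrarily small constant of the same sign.

Along any compact path of closed forms $(a_i,\eta_i)$ for which $S$ is definite, the triples $\eta-\rho/c'$ are hypersymplectic once $|c'|$ is small enough. It is thus sufficient to join $(a_i,\eta_i)$ to constant forms through such a path.

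Since $S$ is definite, the $\rho_i$ are pointwise independent, and so are the $a_i$. After a small deformation, we may assume that the classes of the $a_i$ are rational. These forms are then pull-backs of constant forms by a submersion from $X$ to a three-torus. Replacing the latter by a finite cover, we may assume that the fibers are connected. The submersion is an oriented circle bundle, and its Euler class vanishes by the Gysin sequence because $b_1(X)=4$. We obtain an identification $X\cong\R^4/\Z^4$ in which the $a_i$ are constant.

The matrix $S$ is now a linear function of $\eta$ with constant coefficients. Therefore it remains definite along the segment from $\eta$ to its average over translations, which is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $c\ne0$, and write $\f$ as in \eqref{eq:normal}. By Lemma \ref{lem:vol}, the triple $\om$ is positive and $|\gamma|_\om<2$. Passing to constant representatives respects wedge products, so
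\[
\bar\f=\bar\vartheta^{123}+\sum_i\bar\vartheta^i\W\bar\om_i+\bar\gamma .
\]
The triple $\bar\om$ is positive, and $|\bar\gamma|_{\bar\om}<2$ by \eqref{eq:comass}. By Lemma \ref{lem:vol}, $\bar\f$ is definite. The same lemma shows that $\Vol(\f)$ and $\Vol(\bar\f)$ are the two sides of \eqref{eq:four}, multiplied by $|\int_{T^3}\theta^{123}|$. Thus $\Vol(\f)\le\Vol(\bar\f)$.

Assume now that $c=0$. For small $t\neq0$, the closed $\G_2$-structure $\f_t=\f+t\,\theta^{123}$ has nearly isotropic orbits. By Lemma \ref{lem:iso} and the previous case, $\bar\f_t$ is definite and $\Vol(\bar\f_t)\ge\Vol(\f_t)$. Hence $|\det B_{\bar\f_t}|$ is bounded away from zero as $t\to0$. The form $B_{\bar\f}$ is then a non-degenerate limit of definite forms, so it is definite. The inequality for the volumes passes to the limit.

We are left with the equality case. The hypothesis of the theorem is open among invariant closed $3$-forms. This is clear for $c\neq0$, and it follows from Lemma \ref{lem:iso} for $c=0$. Suppose that $\Vol(\f)=\Vol(\bar\f)$. For every invariant $2$-form $\chi$, the function $t\mapsto\Vol(\f+t\,d\chi)$ then has a local maximum at $t=0$. By the first variation formula \cite{Hit}, its derivative there is $\frac13\int d\chi\W\star\f$. Choosing $\chi=\star d\star\f$, we get $d\star\f=0$, so $\f$ is torsion-free.

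Conversely, if $\f$ is torsion-free, then $g_\f$ is Ricci-flat. By Bochner's theorem, there are seven independent parallel $1$-forms, and $\f$ has constant coefficients with respect to them. Hence $\f$ is the pull-back of $\bar\f$ by a diffeomorphism, and the volumes agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Let $\mathfrak t\cong\R^4$ be the Lie algebra of the subtorus. As $\f$ is closed and invariant, it restricts to the same element of $\Lambda^3\mathfrak t^*$ on all orbits. Every $3$-form on $\R^4$ vanishes on some $3$-plane.

The decomposition \eqref{eq:general} and the matrix $\theta^{123}\W S$ are defined pointwise for any $3$-plane $\langle\partial_1,\partial_2,\partial_3\rangle\subset\mathfrak t$, rational or not. They depend continuously on the $\partial_i$ and the $\theta^i$. For a plane on which $\f$ vanishes, the matrix equals $B_\f(\partial_i,\partial_j)$ by \eqref{eq:S}. Therefore a sufficiently close rational plane generates a subtorus $T^3$ for which $\f$ has nearly isotropic orbits. By Lemma \ref{lem:iso}, Theorem \ref{thm:main} applies.

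(2) Let $\f_s$, $s\in[0,1]$, be the path, with $\f_0$ constant and $\f_1=\f$. Let $c(s)$ be the constant in \eqref{eq:general}. If $c(s)$ never vanishes, then \eqref{eq:triple} joins the triple of $\f$ to a constant one. If $c(1)=0$, then $\f$ vanishes on the orbits. In the remaining case, let $s_0<1$ be the last zero of $c$. For $s$ slightly larger than $s_0$, the structure $\f_s$ has nearly isotropic orbits, so its triple is standard by Lemma \ref{lem:iso}. The rest of the path joins this triple to that of $\f$. In all cases Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The Laplacian flow $\partial_t\f=\Delta_\f\f$ preserves the cohomology class and the symmetries of a closed $\G_2$-structure. Along the flow, $\frac d{dt}\Vol(\f)=\frac13\int|d\star\f|^2\vol_\f$, see \cite{Bry}. Consequently, a solution on an interval $[0,T)$, with $T\le\infty$, that starts at a structure $\f_0$ as in Corollary \ref{cor:main} satisfies
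\[
\int_0^T\!\!\int_{T^7}|d\star\f|^2\,\vol_\f\,dt\le3\left(\Vol(\bar\f_0)-\Vol(\f_0)\right).
\]
\end{remark}

\end{document}
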